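\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\wrp}{\textsf{WRP}}
\newcommand{\ewrp}{\textsf{EWRP}}
\newcommand{\len}{{\rm len}}
\newcommand{\poly}{{\rm poly}}

\begin{document}
\title{Watchman Routes in Polygons with Few Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A watchman route in a polygon is a closed curve from which the whole polygon can be seen. If the polygon has no holes, a shortest route can be found in polynomial time. For polygons with holes and $n$ vertices, the best published approximation ratio is $O(\log^2 n)$. We show that the difficulty of approximation is governed by the number $h$ of holes, and not by the complexity of the boundary.

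\smallskip
(I) For every $\eps>0$, a watchman route at most $1+\eps$ times longer than the optimum can be computed in time $2^{O(h\eps^{-2}\log(1/\eps))}$ times a fixed polynomial in the input length. The route sees every point of the polygon. In particular, polygons with $O(\log n)$ holes admit a PTAS.

\smallskip
(II) For any number $h\geq 2$ of holes, an $O(\log^3 h)$-approximation can be computed in polynomial time.

\smallskip
(III) Under Gap-ETH, no approximation scheme runs in time $2^{o(h)}$ times a polynomial. Hence $h=O(\log n)$ is the largest range in which a PTAS exists.

\smallskip
Results (I) and (II) also hold for external watchman routes of $h$ disjoint polygonal obstacles in general position, with limited or unlimited vision.
\end{abstract}

\section{Introduction}\label{sec:intro}

How far must a guard walk in order to inspect a known environment? This question combines the Art Gallery Problem with the Traveling Salesman Problem. It has two classical forms, the Watchman Route Problem~\cite{CN88} and the External Watchman Route Problem~\cite{NG94}.

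\begin{quote}
\wrp: Given a polygon $P$, possibly with holes, find a shortest closed curve in $P$ that sees every point of $P$.
\end{quote}

\begin{quote}
\ewrp: Given pairwise disjoint simple polygons (obstacles), find a shortest closed curve that avoids their interiors and sees every point of their boundaries.
\end{quote}

In \ewrp\ the route is either confined to a given rectangle that contains the obstacles in its interior (\emph{limited vision}), or is unconfined (\emph{unlimited vision}). Dumitrescu and T\'oth~\cite{DT23} proved that \ewrp\ is NP-hard, and asked how well it can be approximated for disjoint convex polygons. Their reduction, like the reductions for \wrp, uses many obstacles. Here we determine how many obstacles an approximation scheme for \wrp\ can tolerate, and we give such a scheme for both problems.

\paragraph{Related work.}
In a simple polygon, a closed curve is a watchman route if and only if it reaches a finite set of \emph{essential cuts}, and a shortest route visits these in boundary order. This leads to exact polynomial-time algorithms~\cite{CN91,CJN99,DELM03}. With holes, \wrp\ is NP-hard~\cite{CN88,DT12}. Mitchell~\cite{Mi13} gave an $O(\log^2 n)$-approximation, and showed that a ratio of $c\log n$ is impossible for some $c>0$ unless $\mathrm{P}=\mathrm{NP}$.

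Little has been published about a small number of holes. External routes were studied for one obstacle~\cite{NG94} and for two convex obstacles~\cite{GN98}. Nilsson and \.Zyli\'nski~\cite{NZ20} showed that seeing a given finite set of points is fixed-parameter tractable in $h$ plus the number of points. The online strategy of Georges, Hoffmann, and Kriegel~\cite{GHK12} explores a polygon with $h$ distinguishable holes from a given starting point with ratio $(h+O(1))!$. Approximation schemes are known for several variants in which visibility is that of a simple polygon: routes with an area quota~\cite{HMNP24}, a fixed number of anchored watchmen~\cite{MN24}, and routes among transparent obstacles~\cite{MN26}. We know of no earlier approximation scheme for \wrp\ even with one hole.

We borrow three ideas: essential cuts and their boundary order~\cite{CN91}, also used in discretized form in~\cite{MN24}; the shifted grid, portals, and patching of Arora~\cite{Ar98}; and the selection of points by both position and direction, as in Dudley's approximation of convex bodies~\cite{Du74}.

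\paragraph{Definitions and notations.}
The input is a closed polygon $P$ with $n$ rational vertices and $h\ge1$ holes. We write $\poly$ for a fixed polynomial in the input length. Two points \emph{see} each other if the segment between them lies in $P$. The \emph{target} $X$ is the set to be seen. For \wrp, $X=P$. For \ewrp, $P$ is a rectangle with the interiors of the obstacles removed, and $X$ is the union of their boundaries. For \ewrp\ only, we assume that no three vertices are collinear. Let $\opt$ be a shortest route, which exists by compactness, and let $L=\len(\opt)$.

A \emph{chord} of a polygon is a segment with its endpoints on the boundary and its relative interior in the interior. A chord splits a simple polygon $C$ into two closed \emph{half-polygons}. Distances between subsets of $C$ are geodesic distances in $C$, unless we call them Euclidean. We allow the boundary of a simple polygon to touch itself; the touching points are then regarded as distinct. Lengths are computed with a small relative error, which affects only constants.

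\subsection{Our results}

Sections~\ref{sec:cells}--\ref{sec:scheme} prove our main result.

\begin{theorem}\label{thm:scheme}
Given a polygon with $h$ holes and $0<\eps\le 1/2$, a watchman route of length at most $(1+\eps)L$ can be computed deterministically in time $2^{O(h\eps^{-2}\log(1/\eps))}\cdot\poly$. The same holds for external watchman routes of $h$ obstacles, with limited or unlimited vision.
\end{theorem}

There are two difficulties. First, an arbitrarily small perturbation of a route can destroy a line of sight, and the obvious repair, walking along both sides of the perturbed route, doubles the length. Second, a route may have $\Omega(n)$ features, while we can afford only $O(h)$ bits to describe it.

We cut $P$ into simple polygons with a bounded number of short \emph{doors} each. Within such a cell, a route must reach certain half-polygons. Those that avoid the doors must be reached by every route, and we handle them by dynamic programming. Those that meet a door form an infinite family that depends on the route. We show that all the ones reached by a path of length $\ell$ are also reached by $O(\sqrt{\ell/\delta})$ detours of length $O(\delta)$, chosen from a list whose size does not depend on $n$.

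In Section~\ref{sec:ratio} we use the same cells to reduce both problems to Group Steiner Tree instances whose size depends only on $h$.

\begin{theorem}\label{thm:ratio}
For $h\geq2$, both \wrp\ and \ewrp\ admit a polynomial-time $O(\log^3 h)$-approximation. More generally, an $\alpha$-approximation for Group Steiner Tree on instances with $h^{O(1)}$ vertices and groups yields an $O(\alpha)$-approximation, with polynomial overhead.
\end{theorem}

This improves on $O(\log^2 n)$ whenever $\log h=o(\log^{2/3}n)$. Section~\ref{sec:lower} shows that the dependence on $h$ in Theorem~\ref{thm:scheme} is optimal.

\begin{theorem}\label{thm:lower}
Assume Gap-ETH. There is an $\eps>0$ such that no algorithm computes a $(1+\eps)$-approximation for \wrp\ in time $2^{o(h)}\cdot\poly$, even if all holes are convex. Moreover, if $f(n)/\log n\to\infty$, then \wrp\ has no PTAS for polygons with at most $f(n)$ holes.
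\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use three standard facts.

\begin{enumerate}\itemsep 1pt
\item[(F1)] A first-order sentence over the reals with a bounded number of variables and bounded degrees can be decided in polynomial time, and an algebraic witness can be found~\cite{Re92}. In particular, one can test whether a polygonal route sees $X$.
\item[(F2)] (Patching~\cite{Ar98}.) Suppose that a closed polygonal curve crosses a segment $s$ transversally. It can be changed into a closed polygonal curve that crosses $s$ at most twice, at an extra length of $O(\len(s))$. The change is confined to an arbitrarily small neighborhood of the part of $s$ between the extreme crossings.
\item[(F3)] A geodesic in a simple polygon lies in the convex hull of every path in the polygon with the same endpoints.
\end{enumerate}

\begin{lemma}\label{lem:range}
We have $2^{-\poly}\le L\le 2^{\poly}$. For \ewrp\ with unlimited vision, one can compute in polynomial time a rectangle that contains every optimal route.
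\end{lemma}
\begin{proof}
Connecting the boundary components and walking along them gives an upper bound $L_0\le2^{\poly}$. Fix a hole. For each of its edges $e$, let $\nu_e$ be the outer normal of length $\len(e)$, and let $x_e\in e$. Every route meets each half-plane $\langle \nu_e,x-x_e\rangle\ge0$. The sum of these linear functions is a negative constant, so the half-planes have no common point. The side of the smallest axis-parallel square that meets all of them is therefore the positive optimum of a linear program, and is at least $2^{-\poly}$. The vectors $\nu_e$ span the plane and sum to zero. Hence the points within distance $L_0$ of all the half-planes form a bounded polygon with coordinates at most $2^{\poly}$.
\end{proof}

So unlimited vision reduces to limited vision. We may also guess a power of two $\lambda$ with $L\le\lambda<2L$. To \emph{guess} means to try all possibilities and keep the shortest route that sees $X$. Assume that $1/\eps$ is an integer, and set
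\[
k=h/\eps,\qquad \Delta=\lambda/k,\qquad \delta=\eps^2\Delta .
\]
It suffices to obtain the ratio $1+O(\eps)$. We first dispose of routes that stay far from all vertices.

\begin{lemma}\label{lem:far}
If no vertex of $P$ is within geodesic distance $10L$ of $\opt$, then a route of length $(1+O(\eps))L$ that sees $X$ can be computed in time $2^{O(\eps^{-2})}\cdot\poly$.
\end{lemma}
\begin{proof}
Let $x\in\opt$. Since $x$ sees no vertex within distance $10L$, the points it sees within this distance form a disk with some disjoint caps removed. This convex set contains $\opt$. A cap that comes within distance $2L$ of $x$ covers more than a third of the circle, so there are at most two such caps.

Let $K_0$ be the convex hull of the squares of the grid $\eps\lambda\ZZ^2$ that meet $\opt-x$. It has perimeter at most $(1+O(\eps))L$ and lies within distance $2L$ of the origin. Intersecting $x+K_0$ with the half-planes of at most two edges of $P$ gives a convex set $K$ with $\opt\subseteq K\subseteq P$. The boundary of $K$ sees everything that $K$ sees, and is no longer than that of $K_0$.

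Guess $K_0$ and the edges. By (F1), we can find a translation $x$ for which $K$ lies in $P$ and sees $X$.
\end{proof}

From now on we assume that some vertex of $P$ is within distance $10L$ of $\opt$. The next lemma is the usual corridor decomposition.

\begin{lemma}\label{lem:split}
Consider a triangulated polygon with a total of $g$ holes and interior vertices, in which $d\ge1$ edges are distinguished. One can distinguish $O(d+g)$ further interior edges so that the distinguished edges cut the polygon into simple polygons, each bounded by at most three of them.
\end{lemma}
\begin{proof}
The dual graph has maximum degree three and cycle rank $g$. Color the triangles incident to distinguished edges. Repeatedly delete uncolored leaves, and then color the remaining nodes of degree three. There are $O(d+g)$ colored nodes. Distinguish the edges dual to the remaining dual edges at colored nodes. Each resulting part is a colored triangle or a path of uncolored triangles, together with some of the deleted trees.
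\end{proof}

\section{Cells, doors, and pockets}\label{sec:cells}

\paragraph{Cells and doors.}
Let $J=10n/\eps$ and $\omega=\Delta/J$. Consider the $J$ square grids of side $\Delta$ with offsets $(i\omega,i\omega)$, $0\le i<J$. The \emph{strip} of a grid line is the closed strip of width $\omega$ centered on it. A point lies in the vertical strips of at most two grids, and likewise for the horizontal strips. So at least $J/2$ grids have no vertex of $P$ in their strips. For one of these, the lengths of $\opt$ in the strips sum to at most $8L/J$. Guess this grid.

The grid cuts $P$ into \emph{pieces}, each contained in one square. The edges of pieces that lie on grid lines are \emph{grid segments}. Each grid segment is a chord of $P$ or ends at a corner of its square, and a piece has at most eight of the latter kind. Triangulate each piece by a fixed rule, without new vertices. Guess a triangle that meets $\opt$, and let the \emph{root} $D_0$ be one of its sides that does not lie on $\partial P$. Since $\opt$ is near a vertex, there are $O(n^2k^2)$ choices.

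Suppose that a grid segment is a chord of $P$ and cuts off a simple polygon that does not contain $D_0$. Call this polygon a \emph{dead end}. Two dead ends are nested or have disjoint interiors. Merge each maximal dead end with the piece on the other side of its chord, and erase all grid segments in it, including that chord. The surviving grid segments and $D_0$ are \emph{doors}.

A surviving piece is \emph{crowded} if it has a hole, or at least three doors that are chords of $P$, or $D_0$ as a diagonal. Apply Lemma~\ref{lem:split} to the triangulation of each crowded piece, with its doors distinguished, and make the new edges doors as well. These edges and $D_0$ are the \emph{extra doors}. The doors cut $P$ into simple polygons, called \emph{cells}. A cell can be very large, since it includes its dead ends.

\begin{lemma}\label{lem:cells}
Every cell has at most ten doors, all in one grid square. There are $O(h)$ extra doors. The cells incident to a given door can be computed in polynomial time. Only $O(k^3)$ cells can be reached from $D_0$ by crossing $O(k)$ doors.
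\end{lemma}
\begin{proof}
The first and third claims follow from the construction. For the second, cut $P$ along the surviving grid segments that are chords of $P$. Let a resulting region $R$ have Euler characteristic $\chi_R\le1$ and be bounded by $d_R$ sides of such chords. Each cut raises the total Euler characteristic by one, so
\[
\sum_R (d_R-2\chi_R)=2h-2 .
\]
A term is negative only if $R$ is a simple polygon cut off by one chord. Such a region must contain $D_0$, so there are at most two negative terms, each equal to $-1$. Hence $\sum_R\max(d_R-2,0)\le2h$, and the regions with $d_R\ge3$ satisfy $\sum d_R\le 6h$. Therefore the crowded pieces have $O(h)$ doors and holes in total, and Lemma~\ref{lem:split} adds $O(h)$ doors.

For the last claim, a cell with more than two doors comes from a crowded piece or has a door at a corner of its square. Only $O(k^2)$ such cells can be reached. A breadth-first search tree thus has $O(k^2)$ leaves and depth $O(k)$.
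\end{proof}

The \emph{marked vertices} of a cell $C$ are the endpoints of its doors and their neighbors along $\partial C$. There are at most forty. They have the following property.
\begin{equation}\label{eq:marked}
\text{A half-polygon $H$ of $C$ that meets a door contains a marked vertex not on its chord.}
\end{equation}
Indeed, the arc $H\cap\partial C$ has a vertex in its relative interior. Such a vertex that is closest along the arc to a given door point is marked.

\paragraph{Pockets.}
Let $v$ be a reflex vertex of $C$ that lies on no door, and let $e$ be an edge of $C$ at $v$. For small $\theta>0$, take the chord from $v$ that makes the interior angle $\pi+\theta$ with $e$. Let $A^\theta$ be its half-polygon that contains $e$. If $A^\theta$ meets no door for small $\theta$, we call $A=\bigcap_{\theta>0}A^\theta$ a \emph{pocket}. In general position, $A$ is simply the half-polygon cut off by the extension of $e$. There are at most $2n$ pockets in all.

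\emph{Every route that sees $X$ meets every pocket.} Indeed, $v$ is a reflex vertex of $P$, so the midpoint of $e$ belongs to $X$. A ray from this midpoint can cross the chord of $A^\theta$ only in the direction that enters $A^\theta$. So the midpoint is seen only from $A^\theta$, for every small $\theta$.

A point of $X$ is \emph{generic} if it lies on no door and on no line through two vertices of $P$, except for the line of its own edge in the case of \ewrp. The region seen by a generic point is the closure of its interior. The set seen by a route is closed, so a route that sees all generic points sees $X$.

\begin{lemma}\label{lem:window}
Let $p$ be a generic point of a cell $C$, and let $a\in C$ not see $p$ within $C$. Then there is a half-polygon $H$ of $C$ such that $a\notin H$, all points of its chord see $p$ within $C$, and $H$ contains all points that see $p$ within $C$. Moreover, $H$ meets a door or contains a pocket.
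\end{lemma}
\begin{proof}
The point $a$ is separated from the visibility polygon of $p$ in $C$ by one of its windows. This is a chord that starts at a reflex vertex $v$ and continues the segment $pv$. Let $H$ be its side that contains $p$. Suppose that $H$ meets no door, and let $e$ be the edge at $v$ that bounds $H$. Since $pv\subseteq H$, the angle of $H$ at $v$ is at least $\pi$. If it exceeds $\pi$, then $A^\theta\subseteq H$ for small $\theta$. If it equals $\pi$, then $p$ lies on the edge of $P$ that contains $e$. This happens only for \ewrp, where general position gives $H=A$.
\end{proof}

Orient $\partial C$ counterclockwise, and call the components of $\partial C$ minus the doors \emph{walls}. Each $A^\theta$ meets $\partial C$ in an arc of one wall. Order the pockets of a wall by the first points of these arcs, breaking ties arbitrarily. This order is the same for all sufficiently small $\theta$, and can be computed by treating $\theta$ as an infinitesimal. For the analysis, fix such a $\theta$, so small that every point of $A^\theta$ is within distance $\Delta/n$ of $A$.

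The next lemma replaces $\opt$ by a curve with few door crossings. This curve need not see $X$.

\begin{lemma}\label{lem:gamma}
There is a simple closed polygonal curve $\Gamma$ in the interior of $P$ such that:
\begin{enumerate}\itemsep 0pt
\item[{\rm(i)}] $\len(\Gamma)\le(1+O(\eps))L$;
\item[{\rm(ii)}] $\Gamma$ visits both cells at $D_0$, and meets the doors in $O(k)$ transversal crossings;
\item[{\rm(iii)}] in every cell $C$, each point of $\opt\cap C$ is within distance $\delta/2$ of $\Gamma\cap C$;
\item[{\rm(iv)}] $\Gamma$ meets the interior of $A^\theta$ for every pocket $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{visit} is a maximal subarc of $\opt$ that lies in one strip and meets its grid line. A visit other than the whole route has length at least $\omega$, so there are at most $8L/(J\omega)+2=O(k)$ visits. A strip contains no vertex, so it meets $P$ in disjoint trapezoids, and a visit stays in one of them. Hence the points of a visit on the grid line span an interval that lies in $P$ and is no longer than the visit.

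Intersect these intervals with the doors on their lines, and add each extra door as one interval. We obtain $O(k)$ intervals that cover the intersection of $\opt$ with each door. Their total length is $O(L/J+h\Delta)=O(\eps L)$. Enlarge them slightly to be relatively open in their doors, and merge overlapping ones. Every curve close enough to $\opt$ meets the doors only in these intervals.

In each cell $C$, choose a finite subset of $\opt\cap C$ that is $\delta/4$-dense in it and meets every pocket of $C$. Arbitrarily close to each chosen point, pick a \emph{site} in the interior of $C$; for a point chosen in a pocket $A$, pick it in the interior of $A^\theta$. Take a fine inscribed geodesic polygon of $\opt$, push it into the interior of $P$, and add tiny detours to the sites. Add one detour of length $O(\Delta)$ through the guessed triangle to new sites on both sides of $D_0$. After a perturbation, the curve crosses the doors transversally, and only in the intervals.

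Apply (F2) to each interval. The changes take place near the relative interior of a door, so they create no other door crossings and lose no sites. Finally, perturb the curve into general position and resolve each self-crossing in the way that keeps it connected.
\end{proof}

Place $O(\eps^{-2})$ \emph{portals} on each door, at spacing at most $\delta$. The doors cut $\Gamma$ into $t=O(k)$ \emph{arcs} $\alpha_1,\ldots,\alpha_t$, where $\alpha_i$ lies in a cell $C_i$, and $C_1$ is incident to $D_0$. Let $a_{i-1}$ and $a_i$ be the portals nearest to the two ends of $\alpha_i$ on their doors, with $a_t=a_0$. Let $\ell_i$ be the smallest multiple of $\Delta$ that is at least $\len(\alpha_i)+2\delta$. Then $\sum_i\ell_i=O(k\Delta)$.

\begin{lemma}\label{lem:sight}
For every generic $p$, there is an index $i$ and a point $x$ of $C_i$ within distance $\delta$ of $\alpha_i$ such that one of the following holds.
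\begin{enumerate}\itemsep 0pt
\item[{\rm(A)}] The point $x$ lies on a chord of $C_i$ whose points all see $p$ through a door at which the chord ends. The line of this chord contains $p$ and no vertex of any cell.
\item[{\rm(B)}] The point $p$ lies in $C_i$, and $x$ sees $p$ within $C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some point $y\in\opt$ sees $p$. The interior of the region seen by $p$ accumulates at $y$ within some cell $C$. Choose $x$ in this interior and in the interior of $C$, within distance $\delta/2$ of $y$, so that the line $px$ contains no vertex of any cell. By Lemma~\ref{lem:gamma}(iii), $x$ is within distance $\delta$ of an arc in $C$. Consider the chord of $C$ through $x$ on the line $px$. If it contains $p$, then (B) holds. Otherwise the segment $xp$ leaves $C$ at an end of the chord, which must lie on a door, and (A) holds.
\end{proof}

\section{Reaching half-polygons by a few short detours}\label{sec:detours}

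The following lemma is the geometric core of the paper. It extends the quadratic accuracy of polygonal approximations of convex curves to half-polygons that separate two fixed points.

\begin{lemma}\label{lem:select}
Let $a$ and $z$ be points of a simple polygon $C$. Let $\mathcal H$ be a finite family of half-polygons, each of which avoids $a$ and contains $z$ off its chord. Let $Y\subseteq C$ have Euclidean diameter at most $d$ and meet every member of $\mathcal H$. Then, for every integer $M\ge3$, there are $O(M)$ points of $Y$ such that every member of $\mathcal H$ is within distance $5d/M^2$ of one of them.
\end{lemma}
\begin{proof}
Direct each chord so that its half-polygon is on its left. By splitting $\mathcal H$ into four classes and rotating, we may assume that each chord $c$ has direction $(s_c,1)$ with $|s_c|\le1$. We call the second coordinate the \emph{height}. Write the line of $c$ as $f_c=0$, where $f_c(x,y)=x-s_cy-t_c$. Near $c$, its half-polygon is given by $f_c\le0$. Far from $c$ this can fail, so we rely on two observations.

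First, two members of $\mathcal H$ that are not nested have chords that cross in the interior of $C$. Otherwise the two members would cover $C$, which is excluded by $a$, or meet only on their chords, which is excluded by $z$. The second observation is this.

\begin{quote}
(T) Let $c,c',c''$ cross pairwise, with $s_c>s_{c'}>s_{c''}$. If a point $y$ lies in the half-polygon of $c'$ but not in the other two, then $y$ lies in the triangle bounded by the three chords. This triangle is contained in $C$, and $f_{c'}(y)\le0<f_c(y),f_{c''}(y)$.
\end{quote}

To see this, note that the chords divide $C$ into six outer regions and at most one triangle. The outer regions lie on the same sides of the chords as the six unbounded faces of the three lines. None of these faces is to the left of the middle line and to the right of the other two.

Let $\{y_1,\ldots,y_m\}$ be an inclusion-minimal subset of $Y$ that meets every member of $\mathcal H$. We may assume $m\ge5$. By minimality, each $y_i$ is the only point of this subset in some $H_i\in\mathcal H$. The chords $c_i$ of these half-polygons cross pairwise. Write $s_i$ and $f_i$ for $s_{c_i}$ and $f_{c_i}$, and number the points so that $s_1>\cdots>s_m$.

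For $1<i<j<m$, apply (T) to $(c_1,c_i,c_j)$ and to $(c_i,c_j,c_m)$. This gives $(f_j-f_i)(y_i)>0>(f_j-f_i)(y_j)$. Since $f_j-f_i$ is an increasing function of the height, the heights of $y_2,\ldots,y_{m-1}$ decrease.

Put $\Phi=s_1-s_m$. By monotonicity, we can select $O(M)$ indices, including $1,2,m-1,m$, such that any two consecutive selected indices $j<l$ satisfy $l=j+1$ or
\[
s_j-s_l\le\Phi/M \quad\text{and}\quad \text{height}(y_j)-\text{height}(y_l)\le d/M .
\]
Let $H\in\mathcal H$ contain no selected point. Let $c$ be its chord, and write $s=s_c$ and $f=f_c$. Then $H$ contains some $y_i$, where $j<i<l$ for consecutive selected indices $j,l$. Moreover, $H$ is not nested with any selected $H_r$, since $y_i\in H\setminus H_r$ and $y_r\in H_r\setminus H$. So $c$ crosses all selected chords.

We claim that $s_j>s>s_l$. Suppose that $s>s_j$. By (T) for $(c,c_j,c_m)$ and $y_j$, we have $f(y_j)>0$, and the corner $q=c_j\cap c_m$ satisfies $q\notin H$ and $f(q)>0$. By (T) for $(c_j,c_i,c_m)$ and $y_i$, the segment $qy_i$ lies in $C$. It enters $H$, so it meets $c$, and $f(y_i)\le0$. Thus $(f-f_j)(y_j)>0>(f-f_j)(y_i)$. This is impossible, because $f-f_j$ decreases with the height and $y_j$ is higher than $y_i$. Reflection in a horizontal line excludes $s<s_l$ in the same way.

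One of $s_1-s_j$ and $s_l-s_m$ is at least $\Phi/3$. By the same symmetry, assume that it is the first. By (T) for $(c_j,c,c_l)$ and $y_i$, we have $(f-f_j)(y_i)<0$. By (T) for $(c_1,c_j,c)$, the point $y_j$ lies in the triangle of these three chords, and
\[
0<f(y_j)\le (f-f_j)(y_j)-(f-f_j)(y_i)\le \frac{\Phi}{M}\cdot\frac dM .
\]
Move from $y_j$ with velocity $-(s_1,1)$. Then $f_1$ is constant, $f_j$ decreases, and $f$ decreases at the rate $s_1-s\ge\Phi/3$. So we stay in the triangle until we reach $c$, after a distance of at most $3\sqrt2\,d/M^2$.
\end{proof}

The selected points may lie in any of $\Omega(n)$ narrow branches of a cell, so we cannot afford to guess them. We replace them by points of a small net. For a cell $C$, let $\Pi$ be the union of the geodesics between its marked vertices. This set is connected and contains the doors. The \emph{net} $U_C$ consists of $C\cap\delta\ZZ^2$ and of points spaced at most $\delta$ apart along these geodesics. For $\ell\ge\delta$, only $O((\ell/\delta)^2)$ net points lie within distance $\ell$ of any point.

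\begin{lemma}\label{lem:net}
For every $y\in C$ there is a point $u\in U_C$ such that every connected subset of $C$ that contains $y$ and meets $\Pi$ comes within distance $3\delta$ of $u$.
\end{lemma}
\begin{proof}
Overlay $C$ with the grid $\delta\ZZ^2$ and triangulate the faces without new vertices. Call a triangle \emph{good} if it meets $\Pi$ or has a vertex in $\delta\ZZ^2$. A good triangle lies within distance $3\delta$ of a single net point. So we are done if $y$ lies in a good triangle.

Otherwise take a shortest path in the dual graph from a triangle that contains $y$ to one that meets $\Pi$. Let $\tau$ be the first good triangle on this path, entered through a side $e$. The preceding triangle is not good, so $e$ is a chord of $C$ and is disjoint from $\Pi$. The path crosses $e$ only once, so $e$ separates $y$ from $\Pi$. Every connected set in question therefore meets $e\subseteq\tau$.
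\end{proof}

Next we turn being close to a half-polygon into meeting it.

\begin{lemma}\label{lem:probe}
Given points $u,z$ of a simple polygon $C$ and $r>0$, one can compute a closed walk $G(u,z,r)$ in $C$ that passes through $u$, has length $O(r)$, and meets every half-polygon that contains $z$ and is within distance $r$ of $u$.
\end{lemma}
\begin{proof}
Let $S$ be a square centered at $u$, of side between $4r$ and $6r$. Choose it so that $\partial S$ avoids $z$ and the vertices of $C$, and its corners avoid $\partial C$. Each component of $C\cap\partial S$ then separates $C$. Let $\pi$ be the geodesic from $u$ to $z$. The walk traverses the initial part of $\pi$ up to length $10r$. If $\pi$ leaves $S$, let $g$ be the component of $C\cap\partial S$ through which it first does so. If $g$ is within distance $10r$ of $u$, the walk also traverses $g$ and a shortest path from $u$ to $g$.

Let $H$ be a half-polygon as in the statement, with chord $c$ and $u\notin H$. Some $y\in c$ is within distance $r$ of $u$, and $\pi$ meets $c$ at a point $w$. If $w\in S$, then the distance from $u$ to $w$ is at most $r+|yw|<10r$, and the walk contains $w$.

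Otherwise the path from $u$ to $y$, followed by the segment $yw$, crosses $\partial S$ exactly once. The crossing lies on $c$, in a component $g'$ within distance $10r$ of $u$. So $g'$ is the only component that separates $u$ from $w$. If $g\ne g'$, then $\pi$ leaves $S$ through $g$ and later returns to $g$. This contradicts (F3), since $g\subseteq S$. Hence $g=g'$, and the walk meets $c$.
\end{proof}

An \emph{anchor} of a cell $C$ is a pair $(u,z)$ of a net point and a marked vertex. Its \emph{probe} is $G(u,z,4\delta)$.

\begin{corollary}\label{cor:anchors}
For each arc $\alpha_i$ there are $O(\sqrt{\ell_i/\delta})$ anchors of $C_i$, with net points within distance $5\delta$ of $\alpha_i$, that have the following property. Every half-polygon of $C_i$ that avoids $a_{i-1}$, meets a door, and is within distance $\delta$ of $\alpha_i$ is met by one of their probes.
\end{corollary}
\begin{proof}
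There are finitely many anchors. By keeping one half-polygon for each set of probes met, we may assume that the family of half-polygons is finite. By~\eqref{eq:marked}, it splits into at most forty classes, each with a common marked vertex $z$ off the chords.

Apply Lemma~\ref{lem:select} to a class, with $Y$ the $\delta$-neighborhood of $\alpha_i$, with $d=\ell_i$, and with $M=\lceil\sqrt{5\ell_i/\delta}\,\rceil$. Each half-polygon $H$ of the class is within distance $\delta$ of a selected point $y$. Let $u$ be the net point that Lemma~\ref{lem:net} assigns to $y$. Both $H$ and $\alpha_i$ meet $\Pi$ and can be joined to $y$ by paths of length at most $\delta$. Hence both are within distance $4\delta$ of $u$, and the probe of $(u,z)$ meets $H$.
\end{proof}

\section{The approximation scheme}\label{sec:scheme}

It remains to visit the pockets. Say that a sequence of points (\emph{stops}) \emph{follows} a path with \emph{deviation} $d$ if there are points in the same order along the path, beginning and ending with its endpoints, whose distances to the corresponding stops sum to at most $d$.

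\begin{lemma}\label{lem:dp}
Given a cell $C$, a set $\mathcal A$ of its pockets, and $m$ sequences of stops, suppose that there are disjoint simple paths $\beta_1,\ldots,\beta_m$ with the following properties. They run through the interior of $C$ between points on doors, stay within Euclidean distance $O(\lambda)$ of $D_0$, and together meet $A^\theta$ for all $A\in\mathcal A$. The $j$-th sequence follows $\beta_j$ with deviation $d_j$.

Then one can compute $m$ walks in $C$ that together meet all pockets in $\mathcal A$, where the $j$-th walk runs through the $j$-th sequence from its first stop to its last. Their total length is at most
\[
\sum_j\bigl(\len(\beta_j)+2d_j\bigr)+O(|\mathcal A|\Delta/n).
\]
The time is $2^m$ times a polynomial in $k$ and the length of the data. The paths $\beta_j$ need not be known.
\end{lemma}
\begin{proof}
Fix a wall, and let $A_1,A_2,\ldots$ be its pockets in $\mathcal A$, in order. Let $F$ be the component of $C\setminus\bigcup_j\beta_j$ adjacent to this wall. Its boundary consists of the wall and a path $\beta$, which we direct from the first point of the wall to the last. Each $\beta_j$ that bounds $F$ is a subpath of $\beta$.

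Follow the chord of $A_i^\theta$ from its first endpoint $p_i$ until it first meets some $\beta_j$, at a point $b_i\in\beta$. This happens because the paths start on doors, outside $A_i^\theta$. The segment $p_ib_i$ cuts $F$ in two. Suppose that $i'<i$ and $b_{i'}$ comes after $b_i$ on $\beta$. Then $p_{i'}b_{i'}$ meets $p_ib_i$ and continues into $A_i^\theta$. It cannot meet the chord of $A_i^\theta$ again, so $b_{i'}\in A_i^\theta$. Consequently, the last of $b_1,\ldots,b_i$ along $\beta$ lies in $A_i^\theta$. Assign $A_i$ to this point. The assignment is monotone along $\beta$. Thus each $\beta_j$ receives an interval of the pockets of each wall, and passes their points in increasing or decreasing order.

Now sort the paths $\beta_j$ by their first endpoints along $\partial C$, starting from a fixed point. The paths that bound $F$ cut off disjoint arcs of $\partial C$, so they appear in their cyclic order around $F$. Hence every prefix of the sorted list receives a cyclic interval of the pockets of each wall.

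In each pocket, choose a set of \emph{waypoints} that is $\Delta/n$-dense in the part of the pocket within Euclidean distance $O(\lambda)$ of $D_0$. Overlaying a triangulation with a grid gives such a set of size polynomial in $n$ and $k$. Detours from the paths to the stops and to the nearest waypoints give walks of the stated total length.

We find walks at least as short by dynamic programming. Given one sequence of stops, and an interval and a direction for each of the at most ten walls, compute a shortest walk that visits the stops and these pockets, at waypoints, in their respective orders. A state consists of the current point and at most eleven counters. To combine the walks, use states that consist of a subset of the $m$ sequences and one cyclic interval per wall. A transition adds one sequence together with one interval per wall.
\end{proof}

An \emph{itinerary} consists of the following data, where all implied constants are those obtained above.
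\begin{enumerate}\itemsep 0pt
\item A closed sequence of portals and cells $a_0,C_1,a_1,\ldots,C_t,a_t=a_0$, where $C_1$ is incident to $D_0$, and $a_i$ lies on a door between $C_i$ and $C_{i+1}$ (indices modulo $t$).
\item Positive multiples $\ell_1,\ldots,\ell_t$ of $\Delta$ with sum $O(k\Delta)$.
\item For each $i$, a list of $O(\sqrt{\ell_i/\delta})$ anchors of $C_i$ with net points within distance $5\ell_i$ of $a_{i-1}$.
\end{enumerate}

\medskip
\noindent{\bf Algorithm 1.}
\begin{itemize}\itemsep 1pt
\item[] {\sc Step 1:} Guess $\lambda$, and run the algorithm of Lemma~\ref{lem:far}.
\item[] {\sc Step 2:} Guess the grid, the root, and an itinerary.
\item[] {\sc Step 3:} For each $i$, form the sequence of stops that consists of $a_{i-1}$, the net points of the $i$-th list, and $a_i$. Apply Lemma~\ref{lem:dp} to each cell of the itinerary, with all its pockets and all its sequences.
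\item[] {\sc Step 4:} Concatenate the walks, and insert the probes of all listed anchors.
\item[] {\sc Step 5:} Among all routes obtained, output a shortest one that sees $X$.
\end{itemize}

\paragraph{Algorithm analysis.}
\emph{Running time.} There are $t=O(k)$ steps in an itinerary, with $O(\eps^{-2})$ choices for each portal. There are $2^{O(k)}$ choices for the integers $\mu_i=\ell_i/\Delta$. The $i$-th list has $O(\sqrt{\mu_i}/\eps)$ entries, each with $O(\mu_i^2/\eps^4)$ choices. So the logarithm of the number of itineraries is
\[
O\Bigl(\sum_i \frac{\sqrt{\mu_i}}{\eps}\log\frac{\mu_i}{\eps}\Bigr)
=O\Bigl(\frac{k}{\eps}\log\frac1\eps\Bigr)
=O\Bigl(\frac{h}{\eps^2}\log\frac1\eps\Bigr).
\]
The other guesses and the work for one itinerary contribute a factor $2^{O(k)}\cdot\poly$. Only the cells of the itinerary are ever constructed.

\smallskip
\emph{Length.} Consider the itinerary given by the arcs of $\Gamma$ and the anchors of Corollary~\ref{cor:anchors}, listed in their order along each arc. It has $O(\sum_i\sqrt{\mu_i}/\eps)=O(k/\eps)$ stops. Each contributes $O(\delta)$ to the deviation and at most one probe of length $O(\delta)$. By Lemmas~\ref{lem:gamma} and~\ref{lem:dp}, the resulting route has length at most
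\[
\len(\Gamma)+O(k\delta/\eps)+O(\Delta)\le(1+O(\eps))L .
\]

\smallskip
\emph{Coverage.} Let $p$ be generic, and take $i$ and $x$ from Lemma~\ref{lem:sight}. Let $W$ be the $i$-th walk together with its probes. It is a connected subset of $C_i$ that contains $a=a_{i-1}$.

In case (A), let $c$ be the chord through $x$. If $a\in c$, then $a$ sees $p$. Otherwise, the half-polygon of $c$ that avoids $a$ contains $x$ and meets a door. By Corollary~\ref{cor:anchors}, $W$ meets this half-polygon. Hence $W$ meets $c$ and sees $p$.

In case (B), we may assume that $a$ does not see $p$ within $C_i$. Let $H$ be the half-polygon of Lemma~\ref{lem:window}; it contains $x$. If $H$ meets a door, then $W$ meets its chord as before. Otherwise $H$ contains a pocket. One of the walks in $C_i$ starts at a portal, outside $H$, and visits this pocket, so it meets the chord of $H$. In both cases the route sees $p$.

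This completes the proof of Theorem~\ref{thm:scheme}.

\section{A ratio that depends only on the number of holes}\label{sec:ratio}

In Group Steiner Tree one is given an edge-weighted graph and a list of vertex sets (\emph{groups}), and seeks a lightest tree that meets every group. With $\nu$ vertices and $g$ groups, it has a polynomial-time $O(\log^2\nu\log g)$-approximation~\cite{GKR00,CCGG98,FRT04}. So it suffices to prove the second statement of Theorem~\ref{thm:ratio}. Improvements for Group Steiner Tree, such as the one announced in~\cite{GST26}, carry over by that statement.

Set $\eps=1/2$, so that $k=2h$. The case of Lemma~\ref{lem:far} is already solved within a constant factor. Otherwise guess $\lambda$, the grid, and the root. Let $\mathcal C$ be the set of cells reachable from $D_0$ by crossing $O(k)$ doors, and let $\mathcal D$ be the set of their doors. Then $\mathcal C$ includes all cells visited by $\Gamma$, and both sets have size $O(h^3)$.

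We first bound the number of ways in which a point can see these doors. The $O(\log h)$ bound on the VC-dimension of visibility~\cite{Va98} suggests $h^{O(\log h)}$, but we need a polynomial bound. Triangulate $P$ so that the doors in $\mathcal D$ are edges, using only their endpoints and the vertices of $P$. Lemma~\ref{lem:split} extends $\mathcal D$ to a set of $q=O(h^3)$ edges, called \emph{gates}, that cut $P$ into simple polygons with at most three gates each. The \emph{view} of a point $p$ is the set of doors in $\mathcal D$ crossed by some segment in $P$ that starts at $p$ and avoids all vertices of the triangulation.

\begin{lemma}\label{lem:views}
The generic points that lie on no gate have $h^{O(1)}$ distinct views.
\end{lemma}
\begin{proof}
Fix one of the simple polygons and one of its gates $g$. Represent a ray that leaves the polygon through $g$ by its crossing position and the cotangent of its angle with $g$. In this parameter plane, having a given vertex on a given side is a linear condition. A point $p$ of the polygon sees a connected part of $g$ within the polygon, so its rays through $g$ form a segment.

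For a sequence $\sigma$ of gates, let $\Lambda_\sigma$ be the set of rays that, after $g$, cross the gates of $\sigma$ as their next gates, before meeting $\partial P$ or a vertex. The sequence $\sigma$ determines the triangles traversed. Hence $\Lambda_\sigma$ is an intersection of open half-planes. Any two of these convex sets are nested or disjoint. Lines cross the $q$ gates in $O(q^2)$ different orders, so only $Q=O(q^3)$ sets $\Lambda_\sigma$ are nonempty. The doors that $p$ sees through $g$ are determined by the sets that its segment meets.

It remains to count the subfamilies met by segments. We may clip the sets to a large box. For each direction, consider their $2Q$ supporting lines of that direction. As the direction turns, two of these lines swap only $O(1)$ times, since the sets are nested or disjoint. The order in which a common transversal meets two disjoint sets also changes only $O(1)$ times. So directed lines have $O(Q^3)$ different sequences of entries and exits, and segments meet $O(Q^5)$ different subfamilies. There are $O(q)$ polygons with at most three gates each, which proves the lemma.
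\end{proof}

\paragraph{The graph.}
Let $a_D$ denote the midpoint of a door $D$. Consider all triples $(C,D,r)$, where $C\in\mathcal C$, $D$ is a door of $C$, and $r\in\{\Delta,2\Delta,4\Delta,\ldots\}$ is $O(\lambda)$. With each triple we associate two closed walks through $a_D$.
\begin{itemize}\itemsep 0pt
\item The \emph{sight walk} traverses $D$ and the walks $G(a_D,z,r')$ in $C$, for all marked $z$ and all $r'=\Delta,2\Delta,4\Delta,\ldots,r$. Its length is $O(r)$.
\item The \emph{pocket walk} is computed by Lemma~\ref{lem:dp}, for the single sequence $(a_D,a_D)$ and the pockets of $C$ within distance $r$ of $a_D$. If the computation fails, discard the triple.
\end{itemize}
Take the complete graph on the midpoints $a_D$, with geodesic distances in $P$ as weights. Attach each triple to its midpoint as a leaf, by an edge whose weight is the total length of its two walks. A tree in this graph gives a route at most twice as long. (We keep trees nontrivial by requiring them to contain $a_{D_0}$.)

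The group of a pocket $A$ of a cell $C\in\mathcal C$ consists of the triples $(C,D,r)$ with $A$ within distance $r$ of $a_D$. The group of a generic point $p$ on no gate consists of the triples $(C,D,r)$ such that $D$ is in the view of $p$, or $p\in C$ and the sight walk sees $p$ within $C$. Each group is determined by a view, at most one cell, and a threshold for each door of that cell. By Lemma~\ref{lem:views}, there are $h^{O(1)}$ distinct groups.

\medskip
\noindent{\bf Algorithm 2.}
\begin{itemize}\itemsep 1pt
\item[] {\sc Step 1:} Start with the groups of all pockets.
\item[] {\sc Step 2:} Compute an $\alpha$-approximate group Steiner tree, and turn it into a route.
\item[] {\sc Step 3:} If the route sees $X$, output it. Otherwise find an unseen generic point on no gate, add its group, and return to {\sc Step 2}. Abandon the current guess if a group is empty.
\end{itemize}

\paragraph{Proof of Theorem~\ref{thm:ratio}.}
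The current tree misses the group of an unseen point. So each round adds a new group, and there are $h^{O(1)}$ rounds. It remains to exhibit, for the correct guess, a tree of weight $O(L)$ that meets all groups added.

For each cell $C$ visited by $\Gamma$, let $r_C$ be the smallest allowed radius that is at least $3\sum_{i:C_i=C}\ell_i$. Then $\sum_C r_C=O(L)$. Choose the triples $(C,D,r_C)$ for all doors $D$ of $C$ within distance $2r_C$ of $\Gamma\cap C$. Their midpoints and $a_{D_0}$ can be joined to $\Gamma$ at a total cost of $O(L)$.

We claim that the pocket walk of such a triple has length $O(r_C)$. The arcs and doors of $C$ form at most ten connected sets, of total length $O(r_C)$. All of them lie within Euclidean distance $O(r_C)$ of $a_D$, because the doors lie in one square. Suppose that one of these sets meets $A^\theta$, where $A$ is within distance $r_C$ of $a_D$. Then both this set and the geodesic from $a_D$ to $A$ meet the chord of $A^\theta$. By following the chord, we can join the set to $a_D$ at cost $O(r_C)$. Hence a tree of length $O(r_C)$ in $C$ joins $a_D$ to the interiors of all relevant sets $A^\theta$. Push this tree into the interior of $C$, except at $a_D$, and walk around it. This gives the simple path required by Lemma~\ref{lem:dp}, and proves the claim. So the chosen triples are spanned by a tree of weight $O(L)$.

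They meet the group of each pocket $A$: take an arc that meets $A^\theta$, and the door on which it starts. Now let $p$ be a point found in {\sc Step 3}. Take $i$ and $x$ from Lemma~\ref{lem:sight}, and put $C=C_i$.

In case (A), the door at which the chord ends is in the view of $p$. It is within distance $r_C$ of $x$, so its triple was chosen.

In case (B), let $D$ be the door on which $\alpha_i$ starts. Then $x$ is within distance $r_C$ of $a_D$. If $a_D$ sees $p$ within $C$, we are done. Otherwise take the half-polygon $H$ of Lemma~\ref{lem:window} for $a=a_D$. If $H$ met no door, it would contain a pocket. The current route visits this pocket and a door, so it would cross the chord of $H$ and see $p$. Hence $H$ meets a door. By~\eqref{eq:marked} and Lemma~\ref{lem:probe}, the sight walk of $(C,D,r_C)$ meets $H$, and therefore sees $p$ within $C$.
\qed

\section{A matching lower bound}\label{sec:lower}

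Gap-ETH~\cite{Di16,MR17} asserts that, for some $c,\gamma>0$, no algorithm running in time $2^{cN}$ distinguishes satisfiable 3-CNF formulas on $N$ variables from those in which every assignment violates a $\gamma$-fraction of the clauses. One may assume that there are $O(N)$ clauses. By the standard linear-size reductions~\cite{PY91}, it follows that for some $c',\eps_0>0$, minimum vertex cover cannot be approximated within $1+\eps_0$ in time $2^{c'N}$ on bounded-degree graphs with $N$ vertices. Let $G$ be such a graph on $\{1,\ldots,N\}$, without isolated vertices, and let $\tau=\Omega(N)$ be its vertex cover number.

We build a polygon in three stages. Let $\eta>0$ be a small constant, and put $Y=100N$ and $T=10N^3Y$.

\smallskip
\noindent\textbf{Stage 1.}
Take the \emph{corridor} $B=[-1,N+1]\times[-\eta,\eta]$ and the triangular \emph{room} $R=\{(x,y):|x|\le y/Y,\ y\le T\}$. For each vertex $i$, let $g_i$ be the line $x=i-i^2y/T$. It enters $R$ at a point $m_i$ of height between $0.9\,iY$ and $iY$. Two lines $g_i,g_j$ cross at $(ij/(i+j),\,T/(i+j))$, in the interior of $R$, and no three are concurrent.

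\emph{Tooth} $i$ is a thin triangle with apex $(i,0)$ and right side on $g_i$, which extends up to the wall of $R$. The union of the corridor, the room, and the teeth is a polygon with $N$ convex holes.

Let $b_i$ be the point at height $1$ on the left side of tooth $i$. Let $W_i$ be the set of interior points $q$ of $R$ for which the line $qm_i$ meets this side at a height strictly between $1-\eta$ and $1$. Every point of $W_i$ sees $b_i$, but no point of tooth $i$ below height $1-\eta$. As the teeth become thinner, $W_i$ converges to $g_i$, and so does the part of $R$ seen through tooth $i$ from heights at most $Y/4$. Make the teeth so thin that each $W_i\cap W_j$ is a nonempty open set that cannot be seen from these heights through any third tooth.

\smallskip
\noindent\textbf{Stage 2.}
For each edge $ij$ of $G$, choose a point $q_{ij}\in W_i\cap W_j$, so that no two of these points are collinear with any $b_l$. Let $g_{ij}$ be the line through $q_{ij}$ and $(1/2,0)$. Up to height $Y/4$, the room lies to the left of this line and the teeth lie to its right. The part of the corridor that $q_{ij}$ sees through the neck of the room also lies to its left.

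Let $Z$ be the cross-section of $R$ at height $1$. Add a tiny triangular hole that has one side on $g_{ij}$, centered at $q_{ij}$, and lies to the left of this line. Make it so flat that $Z$ lies in the outer half-planes of its other two sides. Its shadow from any point of $Z$ then lies to the right of $g_{ij}$.

The sizes are chosen as follows. Take disjoint disks around the points $q_{ij}$, each contained in its set $W_i\cap W_j$, so small that no line through any $b_l$ meets two of them. Then make the holes so small that, for any point of $R$, the holes whose disks do not contain it together hide less than half of $Z$ from it.

\smallskip
\noindent\textbf{Stage 3.}
Multiply all $x$-coordinates by $1/(10N)$. This preserves visibility.

\smallskip
The polygon has $h=O(N)$ convex holes and $O(N)$ vertices. A bounded number of parameters were made successively smaller, subject to conditions of bounded degree, so coordinates with polynomially many bits suffice.

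\paragraph{Proof of Theorem~\ref{thm:lower}.}
Given a minimum vertex cover, walk along the corridor at height $0$, climb to $Z$ and traverse it, and climb to $b_i$ for each $i$ in the cover. This closed route has length at most $2\tau+3$. It sees the corridor, and it sees each tooth from its apex. A point of the room sees part of $Z$, unless it lies in the disk around some $q_{ij}$, on or to the right of $g_{ij}$. In that case it sees both $b_i$ and $b_j$. Hence $L\le2\tau+3$.

Conversely, consider a watchman route of length at most $10N$. It meets the corridor, since the upper right corner of $B$ is seen only from $B$. It therefore stays below height $Y/4$. The point $q_{ij}$ can be seen only from the closed half-plane to the right of $g_{ij}$. So the route reaches height $1-\eta$ in tooth $i$ or in tooth $j$, and the teeth in which it does so form a vertex cover $S$. Below height $Y/4$ the teeth are connected only through the corridor. Hence the length of the route is at least $2(1-2\eta)|S|$.

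A $(1+\eps)$-approximate route thus yields a vertex cover of size at most $(1+\eps)(\tau+3/2)/(1-2\eta)$. For small $\eps$ and $\eta$ and large $N$, this is at most $(1+\eps_0)\tau$. Since $h=O(N)$, the first statement follows.

For the second, fix $c>0$ and replace the bottom side of $B$ by a convex chain, so that the polygon has $n=\lceil2^{cN}\rceil$ vertices. For large $N$ we have $h\le f(n)$. A PTAS would then approximate vertex cover within $1+\eps_0$ in time $2^{O(cN)}$, for arbitrarily small $c$.
\qed

\section{Concluding remarks}\label{sec:conclusion}

The following questions are not answered by our results.

\begin{enumerate}\itemsep 1pt
\item Can the dependence on $h$ and $\eps$ be separated, as in a running time of $2^{O(h)}f(\eps)\cdot\poly$?

\item Is there a PTAS for polygons with arbitrarily many holes in which each point sees only a bounded number of them?

\item Does Theorem~\ref{thm:scheme} extend to the observation routes of~\cite{DT23}, which need to see only one point of each obstacle? Our treatment of pockets uses the fact that entire edges must be seen.

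\item For unit squares or unit disks, Dumitrescu and T\'oth~\cite{DT23} ask for a constant ratio with no bound on the number of obstacles. Our methods give a constant ratio only when the number of obstacles is logarithmic in the input length.
\end{enumerate}

\end{document}
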